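\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem{say}[teo]{}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\od}{\mathsf{o}}
\newcommand{\ev}{\mathsf{e}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title{Xiao's inequality for families of hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14D07; 14C30; 14J70; 13C40}

\begin{abstract}
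We determine the largest rank of the flat summand in the Fujita decomposition of a non-isotrivial family of smooth hypersurfaces of degree $d$ and dimension $n\geq 2$. It equals $\binom{d-3}{n}+\binom{d-5}{n}+\cdots$, which is less than half the geometric genus. So the inequality conjectured by Xiao for families of curves, where it is false, holds for hypersurfaces of every higher dimension. For $d\geq n+5$ the extremal families consist of double covers of a fixed variety. We also find the least rank of a non-zero Kodaira--Spencer class on $H^{n,0}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the number of holomorphic forms that can keep constant periods on a varying hypersurface.

\medskip

Let $\XX$ be a complex projective manifold of dimension $n+1$, and let $f:\XX\to B$ be a non-isotrivial fibration over a curve. By a theorem of Fujita $f_*\omega_{\XX/B}=A\oplus U$, with $A$ ample and $U$ unitary flat; see \cite{fujita,cd1}. Over a small disc of regular values, let $u$ be the dimension of the space of flat sections of $R^nf_*\C$ that are everywhere of type $(n,0)$. Then $\rank U\leq u$.

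For fibres of dimension one and genus $g$, the problem of bounding these numbers goes back to Xiao. He proved that the relative irregularity $q_f$, which is the rank of the trivial part of $U$, is at most $(5g+1)/6$ \cite{xiao1}. He obtained $q_f\leq (g+1)/2$ for $B=\PP^1$ \cite{xiao2}, and conjectured this inequality in general. It was disproved by Pirola \cite{pirola}, see also \cite{ap}, and a slightly weaker conjecture was put forward in \cite{bgn}. Bounds for $\rank U$ are given in \cite{gst}. For smooth plane curves of degree $d\geq5$, Favale, Naranjo and Pirola \cite{fnp} showed that a non-zero Kodaira--Spencer class has rank at least $d-3$, so that $u\leq g-(d-3)$.

In higher dimension the summand $U$ has been studied for instance in \cite{rz}. For hypersurfaces, Griffiths' description of the period map gives $u\leq p_g-1$. We know of no bound comparable with Xiao's.

Our first result gives the optimal bound. We assume that the general fibre is a smooth hypersurface of degree $d$ in $\PP^{n+1}$, with
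\[
n\geq 2,\qquad d\geq n+3 .
\]
Its geometric genus is $p_g=\binom{d-1}{n+1}$. (In lower degree $p_g\leq 1$ and $u=0$.) We set $\binom an=0$ for $a<n$.

\begin{teo}[See Theorem \ref{main} and Example \ref{ex1}]\label{A}
If $f$ is not isotrivial, then
\[
h^{n,0}(\XX)\leq \rank U\leq u\leq \binom{d-3}{n}+\binom{d-5}{n}+\binom{d-7}{n}+\cdots<\frac{p_g}{2}.
\]
For every $n$ and $d$ there is a fibration for which the first three inequalities are equalities.
\end{teo}

For surfaces of degree $5,6,7$ the bound is $1,3,7$, while $p_g=4,10,20$. The hypothesis $n\geq2$ is used in the proof, and we obtain nothing on the conjecture of \cite{bgn} for curves.

\begin{cor}[See Corollary \ref{count}]
Up to isomorphism, only countably many smooth hypersurfaces of degree $d$ and dimension $n$ have a Hodge substructure of CM type in $H^n$ that contains at least half of $H^{n,0}$.
\end{cor}

The second result describes the extremal families.

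\begin{teo}[See Theorem \ref{equality}]\label{B}
Let $d\geq n+5$. Then $u$ attains the bound of Theorem \ref{A} if and only if, over some disc and in suitable coordinates, the fibres are invariant under the reflection $x_0\mapsto -x_0$ and their quotients are birational to one another.
\end{teo}

Along the way we extend the theorem of \cite{fnp} to every dimension.

\begin{teo}[See Theorem \ref{rank}]\label{C}
Let $X$ be a smooth hypersurface as above and let $\xi\neq0$ be the Kodaira--Spencer class of a first order deformation of $X$ in $\PP^{n+1}$. Then $\xi:H^{n,0}(X)\to H^{n-1,1}(X)$ has rank at least $\binom{d-2}{n}$. This bound is sharp.
\end{teo}

Since $\binom{d-2}{n}/p_g\to0$ as $d\to\infty$, Theorem \ref{A} cannot be proved by a first order argument alone. Its proof has two parts, which follow the preliminaries of Section \ref{sec:prel}.

In Section \ref{sec:link} we show that a Kodaira--Spencer class with large kernel is annihilated in the Jacobian ring by a form $h$ of low degree, and that most of the kernel consists of multiples of $h$. The use of Gorenstein quotients of the Jacobian ring comes from Noether--Lefschetz theory \cite{voisin88,otw}. We combine it with a linkage argument in the sense of \cite{ps}. A regular sequence is used in a related way by Adhihetty \cite{adh}, to bound kernels of multiplication maps for quintic and sextic surfaces.

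In Section \ref{sec:flat} we use the derivatives of all orders. On multiples of $h$ the Gauss--Manin connection is the Lie derivative along a vector field with poles on $\{h=0\}$. This divisor plays the role of the supporting divisors of \cite{ga,bgn}. Repeated differentiation creates poles, and this excludes about half of the multiples of $h$. Section \ref{sec:ex} contains the examples and Section \ref{sec:eq} the proof of Theorem \ref{B}.

\section{Preliminaries and notation}\label{sec:prel}

Throughout the paper $n\geq 2$ and
\[
m:=d-n-2\geq1 .
\]

\begin{say}\label{global}
By a \emph{family} we mean a holomorphic map $t\mapsto F(t)$ from a disc $\Delta$ to the forms of degree $d$ in $x_0,\dots,x_{n+1}$, such that all the hypersurfaces $X_t=\{F(t)=0\}$ are smooth. The number $u$ is defined as in the introduction. It does not change if $\Delta$ is replaced by a smaller disc.

A fibration $f:\XX\to B$ as in the introduction restricts to a family over a small disc around a general point. Indeed $K_{X_t}=\OO(m)$ and $H^1(X_t,\OO)=H^1(X_t,\OO(1))=0$, so $\OO(1)$ and its sections extend to the nearby fibres. On the regular values $U$ is associated with a subsystem of $R^nf_*\C$ \cite{cd1}, whence $\rank U\leq u$. Moreover $U$ has a trivial summand of rank $h^1(B,f_*\omega_\XX)$ \cite{fujita}. This number equals $h^{n,0}(\XX)$, since $R^1f_*\omega_\XX$ is torsion free \cite{kollar} and of rank zero. This gives the first two inequalities of Theorem \ref{A}. From now on we work with families over a disc.
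\end{say}

\begin{say}\label{griffiths}
Let $J$ be the ideal generated by the partial derivatives $\partial_iF$, and let $\Omega$ be the contraction of $dx_0\wedge\dots\wedge dx_{n+1}$ with the Euler field. For a vector field $v=\sum v_i\partial_i$ set $\dv v=\sum\partial_iv_i$. We need the following results of Griffiths \cite{griffiths}, see also \cite[Ch.~6]{voisin}.

The map $a\mapsto\Res(a\Omega/F)$ is an isomorphism from the forms of degree $m$ onto $H^{n,0}$. If $Q$ has degree $m+d$, then $\Res(Q\Omega/F^2)$ lies in $H^{n,0}$ if and only if $Q\in J$. If $Q=v(F)$, this class equals $\Res(\dv(v)\,\Omega/F)$.
\end{say}

\begin{say}\label{field}
Let $K$ be an algebraic closure of the field of meromorphic functions on $\Delta$, and let $\partial$ be the extension of $d/dt$ to $K$. Any finite number of elements of $K$ can be regarded as holomorphic functions on a smaller disc. We view $F$ as an element of $S:=K[x_0,\dots,x_{n+1}]$ and $J$ as an ideal of $S$. Set
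\[
G:=\partial F,\qquad I:=(J:G).
\]
The family is non-isotrivial if and only if $G\notin J$, that is $I_0=0$.

The partial derivatives of $F$ form a regular sequence, so they have no syzygies with coefficients of degree less than $d-1$. Hence for $a\in I$ homogeneous of degree at most $m$ there is a unique vector field $v_a$, with coefficients of degree $\deg a+1$, such that $aG=v_a(F)$. Define
\[
\nabla:I_m\longrightarrow S_m,\qquad \nabla a:=\partial a-\dv v_a .
\]
\end{say}

\begin{lemma}\label{W}
Let $a_1,\dots,a_u\in S_m$ correspond to a basis of the flat sections of type $(n,0)$, and let $W$ be their $K$-span. Then $\dim_KW=u$, $W\subset I_m$, $\nabla a_i=0$ and $\nabla W\subset W$.
\end{lemma}

\begin{proof}
The $a_i$ are independent at every point, hence over $K$. The derivative of $\Res(a_i\Omega/F)$ is $\Res(\partial a_i\,\Omega/F)-\Res(a_iG\,\Omega/F^2)$. Since it vanishes, \ref{griffiths} gives $a_i\in I_m$ and $\nabla a_i=0$. Finally $\nabla(ca_i)=(\partial c)a_i$ for $c\in K$.
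\end{proof}

\begin{say}\label{gor}
Let $\mathfrak a\subset S$ be generated by $n+2$ forms of degrees $d_i$ without common zeros in $\PP^{n+1}$. They form a regular sequence in any order. By Macaulay's theorem $S/\mathfrak a$ is Gorenstein with socle in degree $s=\sum(d_i-1)$. If $Q\notin\mathfrak a$ is a form, then $R=S/(\mathfrak a:Q)$ is Gorenstein with socle in degree $\sigma=s-\deg Q$. In particular $\dim R_j=\dim R_{\sigma-j}$. See \cite[Ch.~6]{voisin}.
\end{say}

\begin{say}\label{numbers}
For $j\geq0$ set
\[
p(j):=\dim S_j=\binom{j+n+1}{n+1},\qquad q(j):=p(j)-p(j-1)=\binom{j+n}{n},
\]
and let $p(j)=q(j)=0$ for $j<0$. The numbers of monomials of degree $j$ in which $x_0$ has even, respectively odd, exponent are
\[
\ev(j):=q(j)+q(j-2)+\cdots,\qquad \od(j):=q(j-1)+q(j-3)+\cdots .
\]
Thus $p_g=p(m)$, and the bound in Theorem \ref{A} is $\od(m)$. Since $\od(j+1)=\ev(j)>\od(j)$ for $j\geq0$, we have
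\begin{equation}\label{half}
p(m-1)<2\,\od(m)<p(m).
\end{equation}
Counting the monomials $x_0x_iM^2$, with $i\geq1$ and $\deg M=l$, we get
\begin{equation}\label{squares}
\od(2l+2)\geq(n+1)\,p(l).
\end{equation}
\end{say}

The next lemma is classical.

\begin{lemma}\label{ratio}
For a graded quotient $R$ of $S$, the ratio $\dim R_j/p(j)$ is non-increasing for $j\geq0$.
\end{lemma}

\begin{proof}
Passing to an initial ideal, we may assume that $R=S/\mathfrak b$ with $\mathfrak b$ monomial. Join each monomial $x^\nu\in\mathfrak b_j$ to $x_ix^\nu$ with weight $\nu_i+1$. The total weight leaving $x^\nu$ is $j+n+2$, and a monomial of $\mathfrak b_{j+1}$ receives at most $j+1$. So $(j+n+2)\dim\mathfrak b_j\leq(j+1)\dim\mathfrak b_{j+1}$. It remains to note that $p(j+1)/p(j)=(j+n+2)/(j+1)$.
\end{proof}

We end the section with two numerical estimates. For $k\geq1$ let
\[
P_k(j):=p(j)-p(j-k)=\sum_{s=0}^{k-1}q(j-s)
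\]
be the Hilbert function of a hypersurface of degree $k$. It is non-decreasing.

\begin{lemma}\label{blocks}
If $k\geq2$ and $2k\leq m+2$, then $P_k(m)-p(k-2)>q(m)$ and
\[
\sum_{0\leq j\leq m/2k}\bigl(P_k(m-2jk)-p(k-2)\bigr)>\ev(m).
\]
\end{lemma}

\begin{proof}
Set $q'(j)=q(j)-q(j-1)$. This function is non-negative and non-decreasing, and it is strictly increasing for $j\geq0$ because $n\geq2$. Consider
\[
E(M):=P_k(M)-\sum_{s=0}^{k-1}q(M-2s)=\sum_{s=1}^{k-1}\ \sum_{r=s}^{2s-1}q'(M-r).
\]
Then $E\geq0$, and $E$ is strictly increasing for $M\geq1$. By \eqref{squares}
\[
E(2k-2)=\od(2k-2)-p(k-2)\geq n\,p(k-2)\geq2p(k-2).
\]
The first inequality follows, since $P_k(m)\geq E(m)+q(m)$.

The second is equivalent to $\sum_j\bigl(E(m-2jk)-p(k-2)\bigr)>0$. If the sum has one term, that term is positive. Otherwise $m\geq2k$, so the first term is greater than $p(k-2)$. The last term is at least $-p(k-2)$, and the remaining ones are positive.
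\end{proof}

\begin{lemma}\label{numerical}
Let $\lambda\geq1$, $y\geq2\lambda$ and $T\geq2y+n+1$ be integers. Then
\[
p(\lambda-1)+p(y-\lambda)-\frac{p(T-\lambda)}{p(T)}\,p(y-2\lambda)\leq\frac{p(y)}2 .
\]
\end{lemma}

\begin{proof}
Put $z_i=\lambda/(y+i)$ for $1\leq i\leq n+1$. After division by $p(y)$ the left hand side becomes $\gamma+\alpha-\theta\beta$, where
\begin{gather*}
\gamma=\frac{p(\lambda-1)}{p(y)},\qquad\alpha=\prod_i(1-z_i),\qquad\beta=\prod_i(1-2z_i),\\
\theta=\prod_i\Bigl(1-\frac{\lambda}{T+i}\Bigr)\geq\prod_i\Bigl(1-\frac{z_i}2\Bigr).
\end{gather*}
Since $n\geq2$, for $0\leq j\leq y$ we have
\begin{equation}\label{cube}
\frac{p(j)}{p(y)}\leq\frac{(j+1)(j+2)(j+3)}{(y+1)(y+2)(y+3)}\leq\Bigl(\frac{j+2}{y+2}\Bigr)^3 .
\end{equation}

Assume first that $z_1\leq2/7$. For $0\leq z\leq2/7$,
\[
(1-2z)(1-z/2)-(1-z)^3=z\,(1/2-2z+z^2)\geq0 .
\]
So $\alpha-\theta\beta\leq\alpha-\alpha^3<0.39$. Moreover $y+2\geq7\lambda/2+1$, so \eqref{cube} gives $\gamma\leq(4/9)^3<0.09$. This settles the first case.

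Assume next that $z_1>2/7$, so that $2\lambda+2\leq y+2\leq(7\lambda+1)/2$. We show that $\alpha+\gamma\leq1/2$. If $\lambda=1$, then $y=2$ and $\alpha+\gamma=2/(n+2)$. If $\lambda\geq2$, then by \eqref{cube}
\[
\alpha+\gamma\leq(1-\lambda s)^3+(\lambda+1)^3s^3,\qquad s=\frac1{y+2}\in\Bigl[\frac2{7\lambda+1},\frac1{2\lambda+2}\Bigr].
\]
The right hand side is convex in $s$. At the two endpoints it is at most $(11/15)^3+(2/5)^3$ and $(2/3)^3+(1/2)^3$. Both numbers are less than $1/2$.
\end{proof}

\section{Kodaira--Spencer classes and linkage}\label{sec:link}

\begin{say}\label{setting}
In this section $K$ may be any algebraically closed field of characteristic zero, $F\in S_d$ any form defining a smooth hypersurface, and $G$ any element of $S_d\smallsetminus J$. Let $I=(J:G)$ and assume that $I_m\neq0$. Let $k$ be the least degree of a non-zero element of $I$, and fix $h\in I_k$, $h\neq0$. Then $1\leq k\leq m$.

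Given a basis $F_0,\dots,F_{n+1}$ of $J_{d-1}$, write
\begin{equation}\label{syz}
hG=c_0F_0+\dots+c_{n+1}F_{n+1},\qquad c_i\in S_{k+1}.
\end{equation}
By the minimality of $k$, no irreducible factor of $h$ divides all the $c_i$.
\end{say}

\begin{lemma}\label{basis}
The basis can be chosen so that $(h,F_1,\dots,F_{n+1})$ and $(h,c_0,F_1,\dots,F_n)$ are regular sequences.
\end{lemma}

\begin{proof}
Let $\chi$ be a general linear form on $J_{d-1}$. Take $F_1,\dots,F_{n+1}$ in its kernel and $\chi(F_0)=1$. Then $c_0$ is the contraction of $\chi$ with the tensor $\sum c_i\otimes F_i$, which does not depend on the basis. So $c_0$ is prime to $h$.

The system $J_{d-1}$ defines a finite self-map of $\PP^{n+1}$, and $\{F_1=\dots=F_{n+1}=0\}$ is a general fibre. Hence this set does not meet $\{h=0\}$, and the first sequence is regular. In particular $\ker\chi$ has no base points on $\{h=c_0=0\}$, which has dimension $n-1$. So $n$ general elements of $\ker\chi$ have no common zero there.
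\end{proof}

Fix such a basis and set
\[
\cc:=(F_1,\dots,F_n),\qquad I':=\bigl((h,c_0)+\cc\bigr):F_{n+1}.
\]
The ideal $\cc$ is zero in degrees less than $d-1$.

\begin{prop}\label{link}
\begin{enumerate}
\item $\dim I_m/hS_{m-k}\leq\dim I'_{k-n}\leq p(k-n)$.
\item $I'_j=0$ for $j\leq2k+1-d$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $a\in I_m$ and write $aG=\sum b_iF_i$. The $b_i\in S_{m+1}$ are unique and depend linearly on $a$. Eliminating $G$ by means of \eqref{syz} we get
\[
(hb_0-ac_0)F_0\in(F_1,\dots,F_{n+1}).
\]
Hence $hb_0-ac_0\equiv wF_{n+1}\pmod{\cc}$, where $w$ has degree $k+m+1-(d-1)=k-n$. The form $w$ is unique modulo $\cc$, hence unique, and it belongs to $I'$. So we have a linear map $I_m\to I'_{k-n}$. If $w=0$, then $ac_0\in(h)+\cc$. By Lemma \ref{basis} $a\in(h)+\cc$, and so $a\in hS_{m-k}$ for degree reasons.

(2) Let $w\in I'_j$ and write $wF_{n+1}\equiv\alpha h+\beta c_0\pmod\cc$. Here $\deg\beta=j+d-k-2<k$. Modulo $(F_1,\dots,F_{n+1})$ we have
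\[
h\beta G\equiv\beta c_0F_0\equiv-h\alpha F_0 .
\]
By Lemma \ref{basis} we can cancel $h$, so $\beta G\in J$. The minimality of $k$ forces $\beta=0$. Then $wF_{n+1}\in(h)+\cc$, and Lemma \ref{basis} gives $w\in(h)+\cc$. Since $j<k<d-1$, we conclude that $w=0$.
\end{proof}

\begin{prop}\label{large}
If $2k\geq m+3$, then $\dim I_m<\od(m)$.
\end{prop}

\begin{proof}
Assume first that $2k\leq m+n$ and set $l=m-k$. Then $k-n\leq l$ and $m>2l+2$. By Proposition \ref{link} and \eqref{squares}
\[
\dim I_m\leq2p(l)<\od(2l+2)\leq\od(m).
\]

Assume now that $2k\geq m+n+1$. Set
\[
\lambda=m-k+1,\qquad y=m-n+1,\qquad T=n(d-2)-1 .
\]
Then $k-n=y-\lambda$ and $2k+1-d=y-2\lambda\geq0$. Moreover $T=n(y+2n-1)-1\geq2y+n+1$. Let $R=S/I'$. By Proposition \ref{link} (2), $\dim R_{y-2\lambda}=p(y-2\lambda)$. In particular $R\neq0$. By \ref{gor} it is Gorenstein with socle in degree
\[
(k-1)+k+n(d-2)-(d-1)=T+y-2\lambda .
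\]
Using duality twice and Lemma \ref{ratio} we get
\[
\dim R_{y-\lambda}=\dim R_{T-\lambda}\geq\frac{p(T-\lambda)}{p(T)}\dim R_T=\frac{p(T-\lambda)}{p(T)}\,p(y-2\lambda).
\]
By Proposition \ref{link} (1), $\dim I_m\leq p(\lambda-1)+p(y-\lambda)-\dim R_{y-\lambda}$. Now Lemma \ref{numerical} and \eqref{half} yield
\[
\dim I_m\leq p(y)/2\leq p(m-1)/2<\od(m).\qedhere
\]
\end{proof}

For $K=\C$ the multiplication $G:S_m\to(S/J)_{m+d}$ is, up to a non-zero constant, the cup product $H^{n,0}\to H^{n-1,1}_{\mathrm{prim}}$ with the Kodaira--Spencer class of $G$ \cite[Ch.~6]{voisin}.

\begin{teo}\label{rank}
If $G\in S_d\smallsetminus J$, the map $G:S_m\to(S/J)_{m+d}$ has rank at least $q(m)=\binom{d-2}n$. Equality holds if and only if $\ell G\in J$ for some non-zero linear form $\ell$.
\end{teo}

\begin{proof}
The rank is $p(m)-\dim I_m$. If $I_m=0$, or if $2k\geq m+3$, it is greater than $\ev(m)\geq q(m)$. If $k\geq2$ and $2k\leq m+2$, it is at least $P_k(m)-p(k-2)>q(m)$, by Proposition \ref{link} and Lemma \ref{blocks}. If $k=1$, then $p(k-n)=0$. So $I_m=hS_{m-1}$ and the rank is $q(m)$.
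\end{proof}

\section{The flat part of the Fujita decomposition}\label{sec:flat}

\begin{say}\label{D}
We return to a non-isotrivial family, with the notation of \ref{field}. Assume that $I_m\neq0$ and let $h$ and $k$ be as in \ref{setting}. Set $v:=v_h$, so that
\[
hG=v(F),
\]
and no irreducible factor of $h$ divides all the coefficients of $v$. Define an operator on rational functions by
\[
Da:=\partial a-\dv\Bigl(\frac ah\,v\Bigr).
\]
It preserves $S[1/h]$, and $D(ca)=(\partial c)a+cDa$ for $c\in K$. If $a=hc\in S_m$, then $v_a=cv$. Therefore
\begin{equation}\label{Dnabla}
Da=\nabla a\in S_m\qquad\text{for }a\in hS_{m-k}.
\end{equation}

An irreducible factor $\pi$ of $h$ is called \emph{invariant} if $\pi$ divides $v(\pi)$, and \emph{transversal} otherwise. We write $\ord_\pi$ for the order of vanishing along $\pi$.
\end{say}

\begin{lemma}\label{local}
Let $\pi$ be an irreducible factor of $h$ of multiplicity $\mu$, and let $a$ be a non-zero rational function.
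\begin{enumerate}
\item If $\pi$ is transversal, then $\ord_\pi Da\geq\ord_\pi a-\mu-1$. Equality holds if $\ord_\pi a\neq\mu$.
\item If $\pi$ is invariant, then $\ord_\pi Da\geq\ord_\pi a-\mu$. Moreover there is a linear form $\ell_\pi$, not dividing $h$, with the following property. If $a=\pi^s\psi$, where $\psi$ is a polynomial in the ideal $(\pi,\ell_\pi^j)$ not divisible by $\pi$, then $\ord_\pi D^ja=s-j\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $h=\pi^\mu h'$. For $\psi$ regular along $\pi$ we have $D(\pi^s\psi)=\pi^{s-\mu}\psi_1$, where
\begin{equation}\label{formula}
\psi_1=-(s-\mu)\frac{v(\pi)}{\pi}\frac{\psi}{h'}-\frac{v(\psi)}{h'}-\psi\dv\frac v{h'}+s\pi^{\mu-1}\psi\,\partial\pi+\pi^\mu\partial\psi .
\end{equation}
Only the first term can have a pole along $\pi$. This proves (1) and the first assertion of (2).

Let $\pi$ be invariant and let $C\subset K^{n+2}$ be the affine cone $\{\pi=0\}$. Suppose that on $C$ the field $v$ is the product of the Euler field by a rational function $\rho$. Then $d\rho F=v(F)=hG=0$ on $C$. Since $F$ is irreducible of degree $d>k$, this gives $\rho=0$. So $\pi$ divides all the coefficients of $v$, which is excluded.

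Hence there is a smooth point $z\in C$ such that $h'(z)\neq0$ and the vectors $z$ and $v(z)$ are independent. Choose a linear form $\ell=\ell_\pi$ with $\ell(z)=0$ and $v(\ell)(z)\neq0$. It does not divide $h'$, and it is not proportional to $\pi$ because $v(\pi)(z)=0$.

The field $v$ induces a derivation of the regular local ring $\OO_{C,z}$, and $v(\ell)$ is a unit. So $\ell$ is a prime element of this ring, and $v$ lowers every positive $\ell$-adic order by exactly one. If $\psi$ is regular at $z$, so is $\psi_1$. By \eqref{formula} we have $\psi_1=-v(\psi)/h'+\rho_s\psi$ in $\OO_{C,z}$, for some $\rho_s\in\OO_{C,z}$. Thus if $\psi|_C$ is non-zero of $\ell$-adic order $r\geq1$, then $\psi_1|_C$ is non-zero of order $r-1$. In the situation of (2) we start with $r\geq j$, so we can repeat this step $j$ times.
\end{proof}

\begin{say}\label{filtration}
For $j\geq0$ set
\[
V_j:=\{a\in S_m:\ D^ia\in hS\text{ for }0\leq i<j\}.
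\]
By the Leibniz rule these are $K$-subspaces, and $V_0=S_m$. By \eqref{Dnabla} we have $D^jV_j\subset S_m$. The induced map
\[
\delta_j:V_j\longrightarrow S_m/hS_{m-k},\qquad\delta_j(a):=[D^ja],
\]
is $K$-linear, again by the Leibniz rule. Its kernel is $V_{j+1}$.
\end{say}

\begin{lemma}\label{test}
The rank of $\delta_j$ is at least $P_k(m-2jk)$.
\end{lemma}

\begin{proof}
Consider the form
\[
g:=h\prod_{\pi\text{ transversal}}\pi\prod_{\pi\text{ invariant}}\ell_\pi .
\]
Its degree is at most $2k$. If $\pi$ has multiplicity $\mu$ in $h$, then $\ord_\pi g$ is $\mu+1$ in the transversal case and $\mu$ in the invariant case.

Let $c$ be a form of degree $m-j\deg g$ and set $a=g^jc$. By Lemma \ref{local}, for $i<j$ we have $\ord_\pi D^ia\geq(j-i)\ord_\pi g\geq\mu$. This holds for every $\pi$, so $a\in V_j$.

Assume that $h$ does not divide $c$, and choose $\pi$ with $s:=\ord_\pi c<\mu$. We claim that $\ord_\pi D^ja=s$. If $\pi$ is invariant, this is Lemma \ref{local} (2). If $\pi$ is transversal, it follows from Lemma \ref{local} (1), since none of the numbers $i(\mu+1)+s$ with $1\leq i\leq j$ equals $\mu$. Hence $\delta_j(a)\neq0$.

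So the kernel of $c\mapsto\delta_j(g^jc)$ consists of multiples of $h$. The rank of $\delta_j$ is therefore at least $P_k(m-j\deg g)\geq P_k(m-2jk)$.
\end{proof}

\begin{prop}\label{chain}
In the setting of \ref{D},
\[
u\leq p(m)-\sum_{0\leq j\leq m/2k}\bigl(P_k(m-2jk)-p(k-n)\bigr).
\]
\end{prop}

\begin{proof}
Let $W$ be as in Lemma \ref{W}. If $a\in W\cap V_j$, then \eqref{Dnabla} and induction show that $D^ja\in W\subset I_m$. So $\delta_j$ maps $W\cap V_j$ into $I_m/hS_{m-k}$. By Proposition \ref{link}, $W\cap V_{j+1}$ has codimension at most $p(k-n)$ in $W\cap V_j$. Hence for every $i$
\[
u\leq\dim V_i+i\,p(k-n)=p(m)-\sum_{j<i}\bigl(\rank\delta_j-p(k-n)\bigr).
\]
Take $i=\lfloor m/2k\rfloor+1$ and apply Lemma \ref{test}.
\end{proof}

\begin{teo}\label{main}
For a non-isotrivial family, $u\leq\od(m)<p_g/2$. If $u=\od(m)$, then $I$ contains a non-zero linear form.
\end{teo}

\begin{proof}
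The inequality $\od(m)<p_g/2$ is \eqref{half}. By Lemma \ref{W} we have $u\leq\dim I_m$, so we may assume that $I_m\neq0$. If $2k\geq m+3$, then $u<\od(m)$ by Proposition \ref{large}. If $k\geq2$ and $2k\leq m+2$, we use $p(k-n)\leq p(k-2)$. Proposition \ref{chain} and Lemma \ref{blocks} then give $u<p(m)-\ev(m)=\od(m)$. Finally let $k=1$. Then $P_1=q$ and $p(k-n)=0$, so Proposition \ref{chain} reads $u\leq p(m)-\ev(m)=\od(m)$.
\end{proof}

\begin{cor}\label{count}
Let $H$ be a rational Hodge structure of weight $n$ with $\dim H^{n,0}>\od(m)$. Up to isomorphism, there are only countably many smooth hypersurfaces $X\subset\PP^{n+1}$ of degree $d$ such that $H$ embeds in $H^n(X,\QQ)$. The same holds if $H$ is allowed to range over all such Hodge structures of CM type.
\end{cor}

\begin{proof}
Cover the space of smooth hypersurfaces by countably many simply connected open sets. On each of them, the locus where a given injective linear map $H\to H^n(X,\QQ)$ is a morphism of Hodge structures is analytic. So the hypersurfaces in question form a countable union of connected complex manifolds. On a disc in one of these manifolds $u\geq\dim H^{n,0}$, so the disc is isotrivial by Theorem \ref{main}. Hence each manifold parametrizes a single isomorphism class. The last assertion follows because there are countably many Hodge structures of CM type.
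\end{proof}

\section{Examples}\label{sec:ex}

The following examples show that the bounds of the previous sections are attained.

\begin{ex}\label{ex1}
Give the variable $w$ weight $2$ and set
\[
\Phi=\begin{cases}w^{d/2}+x_1^d+\dots+x_{n+1}^d&\text{if $d$ is even},\\ w^{(d-1)/2}x_1+x_1^d+\dots+x_{n+1}^d&\text{if $d$ is odd.}\end{cases}
\]
Let $F=\Phi(x_0^2+tx_2^2,x_1,\dots,x_{n+1})$. The hypersurfaces $X_t$ are double covers of $\{\Phi=0\}\subset\PP(2,1,\dots,1)$, and they are smooth for small $t$. At $t=0$ the form $G$ is a non-zero multiple of $x_0^{d-2}x_2^2$ or of $x_0^{d-3}x_1x_2^2$. It does not belong to $J$, so the family is not isotrivial.

We have $x_0G=v(F)$ with $v=\frac12x_2^2\,\partial_0$. Hence the bound of Theorem \ref{rank} is attained. Next let $Q(w,x_1,\dots,x_{n+1})$ be a complex polynomial of weighted degree $m-1$, and set
\[
a=x_0\,Q(x_0^2+tx_2^2,x_1,\dots,x_{n+1}).
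\]
Both $\partial a$ and $\dv(av/x_0)$ are equal to $x_0x_2^2\,\partial Q/\partial w$, so $\nabla a=0$. These forms span a space of dimension $\ev(m-1)=\od(m)$. Thus $u=\od(m)$.

Now let $t$ vary in $\PP^1$ and let $\XX$ be a resolution of the total space. The flat sections just found are single-valued. By the global invariant cycle theorem \cite[4.1.1]{deligne} they come from $H^{n,0}(\XX)$. So $h^{n,0}(\XX)=\rank U=\od(m)$.
\end{ex}

\begin{ex}
Let $F$ be the Fermat form and $G=x_0^{d-1-k}x_1^{k+1}$, with $1\leq k\leq m$ and $2k\leq d-2$. Then
\[
I=(x_0^k,\ x_1^{d-2-k},\ x_2^{d-1},\dots,x_{n+1}^{d-1}),
\]
so $\dim I_m=p(m-k)+p(k-n)$. Hence Proposition \ref{link} (1) is sharp in this range.
\end{ex}

\section{The extremal families}\label{sec:eq}

Denote by $\iota$ the reflection $x_0\mapsto-x_0$ of $\PP^{n+1}$.

\begin{teo}\label{equality}
Let $d\geq n+5$ and consider a non-isotrivial family. Then $u=\od(m)$ if and only if the following holds on a smaller disc, after a linear change of coordinates depending holomorphically on $t$: every $X_t$ is invariant under $\iota$, and the quotients $X_t/\iota$ are birational to one another.
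\end{teo}

\begin{proof}
Assume that the condition holds. The smallest rational Hodge substructure of $H^n(X_t)^\iota$ containing the classes of type $(n,0)$ is a birational invariant of $X_t/\iota$. So it is isomorphic to a fixed Hodge structure $H$. There are only countably many flat embeddings $H\to H^n(X_t,\QQ)$, hence one of them is a morphism of Hodge structures for all $t$. The form $\Res(a\Omega/F)$ is invariant exactly when $a$ is odd in $x_0$. Thus $u\geq\dim H^{n,0}=\od(m)$, and equality follows from Theorem \ref{main}.

Conversely assume that $u=\od(m)$, and note that $m\geq3$. By Theorem \ref{main}, $k=1$. A change of coordinates depending on $t$ modifies $G$ only by an element of $J$. So after shrinking the disc we may assume that $h=x_0$. By Proposition \ref{link} and \eqref{Dnabla}
\[
W\subset x_0S_{m-1},\qquad DW\subset W .
\]
Write $\ord$ for the order along $x_0$, and let $S'=K[x_1,\dots,x_{n+1}]=S/(x_0)$. Let $W_s\subset S'_{m-s}$ be the space of the coefficients of $x_0^s$ in the elements of $W\cap x_0^sS$. Then $W_0=0$ and $u=\sum_s\dim W_s$. Let $\varphi_t:\PP^{n+1}\dashrightarrow\PP^{u-1}$ be the map given by the forms $a_1,\dots,a_u$ of Lemma \ref{W}.

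\medskip\noindent
Step 1: \emph{the closure of $\varphi_t(X_t)$ does not depend on $t$, and there is no disc on which $\varphi_t|_{X_t}$ is always birational onto its image.}

Consider the derivation $\eta=\partial-v/x_0$. We have $\eta F=0$ and $Da=\eta a-a\dv(v/x_0)$. Since $Da_i=0$, it follows that $\eta(a_i/a_j)=0$. So $\eta$ defines a vector field on the total space of the family, outside $\{x_0=0\}$, which lifts $d/dt$. Its local flow identifies open subsets of nearby fibres, compatibly with the maps $\varphi_t$. This proves the first assertion. If the maps $\varphi_t|_{X_t}$ were birational, the $X_t$ would be birational to one another. Having ample canonical bundle, they would be isomorphic, contrary to the assumption.

\medskip\noindent
Step 2: \emph{the factor $x_0$ is transversal.}

Suppose that it is invariant, and let $\ell\in S'_1$ be the class of the form given by Lemma \ref{local} (2). If $a\in W$ has order $s$ and its coefficient of $x_0^s$ is divisible by $\ell^s$, then $D^sa\in W$ has order $0$. This is impossible, so
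\[
\dim W_s\leq q(m-s)-q(m-2s).
\]
The sum of the right hand sides over $s\geq0$ is $p(m)-\ev(m)=u$, so they are all equalities. Taking $s=m-1$ and $s=m$, and using $m\geq3$, we get $x_0^{m-1}S_1\subset W$. Then for general $t$ the map $\varphi_t$ is an embedding outside $\{x_0=0\}$. This contradicts Step 1.

\medskip\noindent
Step 3: \emph{$W_s=0$ for $s$ even and $W_s=S'_{m-s}$ for $s$ odd. Every non-zero element of the span $W^{(r)}$ of the products of $r$ elements of $W$ has order congruent to $r$ modulo $2$.}

By Lemma \ref{local} (1), $D$ lowers every even order by exactly $2$. Since $W_0=0$, we get $W_s=0$ for $s$ even. The assertion for $s$ odd follows from $u=\od(m)$. The space $a_1^{-r}W^{(r)}$ is finite-dimensional. It is spanned over $K$ by functions killed by $\eta$, so it is stable under $\eta$. By Step 2, $\eta$ lowers every non-zero order by exactly $2$. An element of odd order would therefore produce elements of arbitrarily negative order, which is impossible. As $\ord a_1$ is odd, the last assertion follows.

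\medskip\noindent
Step 4: \emph{let $L$ be the field generated over $K$ by the ratios of elements of $W$. After a substitution $x_i\mapsto x_i+\alpha_ix_0$, for $i\geq1$ and with $\alpha_i\in K$, the field $L$ contains $x_0^2/x_1^2$ and $x_i/x_1$ for all $i\geq1$.}

Let $m$ be odd. By Step 3, $W$ contains $x_0^m$ and forms $x_0^{m-2}Q_{ij}$, where $Q_{ij}=x_ix_j+x_0l_{ij}$ with $i,j\geq1$ and $l_{ij}\in S'_1$. For $i\neq j$ the form $Q_{ii}Q_{jj}-Q_{ij}^2$ is divisible by $x_0$ and cannot have order $1$. Hence
\[
x_i^2\,l_{jj}+x_j^2\,l_{ii}=2x_ix_j\,l_{ij}.
\]
It follows that $l_{ii}=2\alpha_ix_i$ for some $\alpha_i\in K$, and then that $l_{ij}=\alpha_jx_i+\alpha_ix_j$. So $W$ contains all the forms $x_0^{m-2}(x_i+\alpha_ix_0)(x_j+\alpha_jx_0)$, and the assertion holds.

Let $m$ be even, so $m\geq4$. Since $W_{m-1}=S'_1$, after a substitution we have $x_0^{m-1}S'_1\subset W$. For every monomial $c\in S'_3$ the space $W$ then contains a form $x_0^{m-3}(c+x_0\rho_c)$, with $\rho_c\in S'_2\oplus Kx_0^2$. If $x_jc=x_ic'$, the space $W^{(2)}$ contains $x_0^{2m-3}(x_j\rho_c-x_i\rho_{c'})$. Only odd powers of $x_0$ occur in this form, so it vanishes. Hence $\rho_c/c$ does not depend on $c$. Comparing $c=x_1^3$ with $c=x_2^3$, we see that all the quadrics $\rho_c$ are zero. So $x_0^{m-3}S'_3\subset W$, and the assertion holds again.

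\medskip
We can now conclude. The functions in Step 4 generate the field of $\iota$-invariants, which has index $2$ in the function field of $\PP^{n+1}_K$. By Step 3 every non-zero element of $L$ has even order, so $x_0/x_1\notin L$. Hence $L$ is the field of invariants. After shrinking the disc, $\varphi_t$ factors through $\PP^{n+1}/\iota$ and separates the orbits of $\iota$ in $\{x_0x_1\neq0\}$.

If some $X_t$ were not invariant under $\iota$, the same would be true for the nearby fibres, and $\varphi_t$ would be birational on all of them. This contradicts Step 1. So every $X_t$ is invariant, and $X_t/\iota$ is birational to the closure of $\varphi_t(X_t)$, which does not depend on $t$.
\end{proof}

\end{document}
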